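\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\begin{document}
\title{The exact number of constraints on multibin correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

keywords: long-range correlations, factorial cumulants, secant varieties

\begin{abstract}
The number of parameter-independent constraints which $N$ independent
sources impose on the factorial cumulants of rank at most $R$ in $B$ bins is
determined for all $N$, $B$ and $R$. For $R\ge3$ it is given by one formula
with exactly one exception. At high rank the data can test $B$ times as many
sources as parameter counting guarantees. The number of sources whose
profiles can be reconstructed is also found.
\end{abstract}

\section{Introduction}

Correlations between distant rapidity bins carry information on the sources
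formed early in a high-energy collision \cite{BZ0,BBZ}. The simplest question
one can put to such data is how many independent sources they require.

Bialas and Zalewski \cite{BZ} proposed to answer it by measuring factorial
moments in many bins. They subtracted the number of model parameters from the
number of measurable moments, and concluded that a model can be tested when
the difference is positive. This difference is only a lower bound on the
number of constraints, because the parameters need not act independently on
the data. It leaves open when a test really exists.

For a fixed number of sources the problem is known in mathematics in other
forms. One asks which polynomials in $B$ variables are sums of $N$ univariate
polynomials in linear forms or, equivalently, for the dimensions of the secant
varieties of a Veronese scroll. The case $B=2$ is solved \cite{Sch,CJ,CR}. The
closest work for general $B$ is that of Comon, Qi and Usevich \cite{CQU}. They
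introduced this geometric formulation, proved identifiability results, and
found in special cases the generic rank, which is the value of $N$ at which
the constraints disappear. Pairs of ternary forms of consecutive degrees were
studied in \cite{AGMO}, and a related model with noise in \cite{AS}. The
dimension problem for several forms of arbitrary degrees is described as open
in \cite{Ang}, and we know of no earlier solution for the degrees
$1,\dots,R$ which occur here.

In this paper we obtain

(i) the exact number of constraints for all $N$, $B$ and $R$, and with it the
generic rank in all cases;

(ii) the exact range of $N$ in which the data fix the profiles of the sources
up to finitely many choices, with uniqueness except possibly at the end of
this range.

The main new work concerns $B\ge3$, $R\ge4$. The proof uses the interpolation
theorems of Alexander and Hirschowitz \cite{AH} and of Brambilla and Ottaviani
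\cite{BO}, and three standard devices: Terracini's description of tangent
spaces, restriction to a hyperplane (the Horace method \cite{Hir}), and
collisions of points. The additional step is to let two different ranks share
the conditions coming from one source, and to prove that the two shares are
independent.

Section 2 reduces the problem to linear algebra. The result for fixed sources
is stated in Section 3 and proved in Section 4. Section 5 treats fluctuating
sources and Section 6 contains a summary. The arithmetic needed in the proof
is collected in the Appendix.

\section{Formulation of the problem}

We use the model of \cite{BZ}. Source $k$ distributes its particles
multinomially over the bins, with probabilities
$p_k=(p_{1k},\dots,p_{Bk})$, which we call its profile. If $c_{kr}$ is the
$r$-th factorial cumulant of its total multiplicity, the measurable cumulants
are
\begin{equation}\label{model}
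f_{i_1\dots i_B}=\sum_{k=1}^N c_{kr}\,p_{1k}^{i_1}\cdots p_{Bk}^{i_B},
\qquad r=i_1+\dots+i_B\le R .
\end{equation}
The number of constraints $C$ is the codimension of the image of this
polynomial map, i.e. the number of independent polynomial relations among the
cumulants near a general point of the image.

``General'' means outside a proper algebraic subset. The physical values of
$(p_k,c_{kr})$ contain an open subset of the real parameter space. We may
therefore work with general complex parameters, and the results hold for
almost all physical ones.

Put $n=B-1\ge1$. The profiles lie in the $n$-dimensional affine space
$\sum_j p_j=1$. Forms of degree $r$ in $B$ variables restrict to the
polynomials of degree at most $r$ on this space. We write
\begin{equation}
m_r=\binom{n+r}{r},\qquad u_r=m_r-m_{r-1}=\binom{n+r-1}{r},\qquad
d_r=\max(m_r-N,0).
\end{equation}
Thus $m_r$ counts both these polynomials and the cumulants of rank $r$. For
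general profiles, $d_r$ is the dimension of the space $I_r$ of such
polynomials vanishing at $p_1,\dots,p_N$.

A linear combination of the cumulants has the form
$\sum_{k,r}c_{kr}G_r(p_k)$, with $\deg G_r\le r$. It is stationary in all the
$c_{kr}$ exactly when $G_r\in I_r$ for every $r$. It is also stationary in the
profiles exactly when $(G_r)$ lies in the kernel of
\begin{equation}\label{M}
M:\ \bigoplus_{r=1}^R I_r\longrightarrow E=\bigoplus_{k=1}^N E_k,\qquad
(G_r)\longmapsto\Big(\sum_r c_{kr}\nabla G_r(p_k)\Big)_k ,
\end{equation}
where $E_k\simeq\mathbb C^n$ is the space of gradients at $p_k$. Hence
$C=\dim\ker M$ at general parameters. Dually, a variation of the profiles can
be compensated by a variation of the $c_{kr}$ exactly when it annihilates the
image of $M$. So the data fix the profiles up to finitely many choices if and
only if $M$ is onto.

Two remarks will be used repeatedly. First, if $M$ is onto or injective for
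one choice of the $c_{kr}$ at general profiles, it is so for a general choice.
Second, if $M$ is onto for $N$ sources it is onto for fewer, and if it is
injective for $N$ sources it is injective for more. Indeed, removing a source
enlarges each $I_r$ and drops one summand of $E$.

\section{Counting of constraints}

The dimensions of the two sides of (\ref{M}) differ by
\begin{equation}
g(N)=\sum_{r=1}^R\max\left\{\binom{B+r-1}{r}-N,\,0\right\}-N(B-1).
\end{equation}
This function is strictly decreasing. Let $N_0$ be the largest integer with
$g(N_0)\ge0$.

\begin{theorem}\label{main}
Let $B\ge2$ and $N\ge1$. For $R\ge3$,
\begin{equation}\label{C}
C=\max\{g(N),0\},
\end{equation}
with the single exception $(N,B,R)=(6,4,3)$, where $g=0$ and $C=1$.
For $R=2$, $C=\frac12(B-N)(B-N+3)$ if $N\le B$, and $C=0$ otherwise.
\end{theorem}

Summing the binomial coefficients, one can write (\ref{C}) as
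\begin{equation}\label{Cs}
C=\max\left\{0,\ \max_{1\le s\le R}\left[\binom{B+R}{B}-\binom{B+s-1}{B}
-N(B+R-s)\right]\right\}.
\end{equation}
The count of \cite{BZ} is the term $s=1$. That the other terms are lower
bounds too is clear: one ignores the ranks below $s$. The content of the
theorem is that no further constraints exist. Table 1 compares the two counts.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|}\hline
 &$B=2$&$B=3$&$B=4$&$B=5$&$B=6$\\\hline
$R=2$&1 (1)&2 (2)&3 (2)&4 (3)&5 (3)\\
$R=3$&2 (2)&3 (3)&6 (5)&8 (7)&10 (10)\\
$R=4$&2 (2)&6 (5)&10 (9)&17 (15)&25 (23)\\
$R=5$&3 (3)&9 (7)&18 (15)&32 (27)&54 (46)\\
$R=6$&4 (3)&12 (10)&29 (23)&57 (46)&104 (83)\\\hline
\end{tabular}
\caption{The largest number of sources for which a constraint exists. The
value guaranteed by the count of \cite{BZ} is in brackets.}
\end{table}

The gain grows with the rank. By (\ref{kappa}) below,
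$m_{R-\kappa-1}\le N_0<m_R$ with $\kappa\le\sqrt{2R}$. For fixed $B$ and
$R\to\infty$, the number of sources which can be tested is therefore
asymptotic to $m_R$. The term $s=1$ gives only $m_R/B$.

The theorem also gives the generic rank. For $R\ge3$, a general complex
polynomial of degree $R$ in $B$ variables is a sum of
\[
\max_{1\le s\le R}\left\lceil
\frac{\binom{B+R}{B}-\binom{B+s-1}{B}}{B+R-s}\right\rceil
\]
univariate polynomials in linear forms, and of no fewer. The only exception is
$(B,R)=(4,3)$, where seven are needed instead of six.

\begin{corollary}
Let $R\ge3$ and let the sources be general. For $N<N_0$ the cumulants
determine the profiles uniquely, up to order. For $N=N_0$ they determine them
up to finitely many choices, unless $(N,B,R)=(6,4,3)$. In that case, and for
$N>N_0$, a continuous family of profiles gives the same cumulants.
\end{corollary}

\section{Fixed number of sources}

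Formula (\ref{C}) says that $M$ has maximal rank. By the remarks in Section 2,
it suffices to show that $M$ is onto for $N=N_0$ and, if $g(N_0)>0$, injective
for $N=N_0+1$.

\subsection{Interpolation}

Let $q$ be a point and $V$ a linear space of directions. The pair $(q,V)$
stands for the conditions $G(q)=0$ and $\partial_wG(q)=0$ for $w\in V$. Its
length is $1+\dim V$. We call it a \emph{simple} point if $V=0$ and a
\emph{double} point if $\dim V=n$. A \emph{scheme} is a finite union of such
pairs at distinct points, and lengths add. A scheme has \emph{maximal rank} in
degree $d$ if it imposes $\min(\text{length},m_d)$ independent conditions on
polynomials of degree at most $d$. It is \emph{poised} if moreover its length
is $m_d$. Both properties are open in families.

We use two published results, valid for $d\ge3$.

(A) \cite{AH}. A union of $\alpha$ general double points has maximal rank
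unless $(n,d,\alpha)$ is $(2,4,5)$, $(3,4,9)$, $(4,3,7)$ or $(4,4,14)$. In
these cases the length is at least $m_d$, and exactly one polynomial survives,
up to a factor. A general simple point always removes one dimension from a
nonzero space of polynomials. Consequently, \emph{a general union of double
and simple points with at least one simple point always has maximal rank}.

(B) \cite[Theorem 1.1]{BO}. A union of general pairs $(q_i,V_i)$, with any
prescribed dimensions of the $V_i$, has maximal rank apart from five cases.
All five have $d\le4$ and $n\le4$, and none contains a simple point.

Let $n\ge2$ and fix a hyperplane $H=\{x=0\}$. We denote its space of
directions by $H$ as well, and call $(q,H)$ with $q\in H$ a \emph{flat} point.
The \emph{trace} of a scheme $Z$ consists of the pairs $(q,V\cap H)$ with
$q\in H$. Its \emph{residual} consists of the components off $H$, together
with a simple point at each $q\in H$ for which $V\not\subset H$. If the trace
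is poised on $H$ in degree $d$, which requires length $u_d$, then the
polynomials vanishing on $Z$ are the products $xG$ with $G$ vanishing on the
residual. This gives the Horace rule:

(H) If the trace is poised in degree $d$ and the residual has maximal rank in
degree $d-1$, then $Z$ has maximal rank in degree $d$.

Put $\delta_3=\binom n2$ and $\delta_d=0$ for $d\ge4$.

\begin{lemma}\label{res}
Let $d\ge3$ and let $Y$ be a general union of double points and at least one
simple point. If $e+\delta_d\le u_d$, the union of $Y$ and $e$ general simple
points of $H$ has maximal rank in degree $d$.
\end{lemma}

\begin{proof}
If the total length is below $m_d$, add general simple points to $Y$ until it
equals $m_d$. So we may assume that $Y$ has length at least
$m_d-e\ge m_{d-1}+\delta_d$.

Then no nonzero polynomial of degree at most $d-1$ vanishes on $Y$. For
$d\ge4$ this is (A). For $d=3$, no quadric is singular at $n+1$ general
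points, while $\alpha\le n$ general double points impose
$(n+1)\alpha-\binom\alpha2$ conditions on quadrics. At most $\delta_3$
conditions are lost, so the simple points remove what remains.

The polynomials of degree at most $d$ vanishing on $Y$ therefore restrict
injectively to $H$. By (A) they form a space of dimension at most $e$, and $e$
general points of $H$ remove it.
\end{proof}

\begin{lemma}\label{poised}
Let $d\ge3$ and let $Z$ be a scheme of length $m_d$, general among those of
the following type. Off $H$ it has double points and at least $n$ simple
points. On $H$ it has double points and pairs $(q,V)$ with $V\subset H$, at
least one of them simple. Suppose its trace has length $\tau\le u_d$.

If $d=3$, suppose also that the nonsimple components on $H$ are one flat point
and at most $n-1$ double points, and that either $\tau+\delta_3\le u_3$ or
there is no double point off $H$. Then $Z$ is poised.
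\end{lemma}

\begin{proof}
Let $d\ge4$. Move double points onto $H$ as long as some are available and the
trace length does not exceed $u_d$. Then move simple points onto $H$ until it
equals $u_d$. Let $e$ be the final number of double points on $H$. We have
$e\le u_d/n\le u_{d-1}$.

A simple point remains off $H$. Indeed, if a double point remains there, fewer
than $n$ simple points were moved. Otherwise the number of simple points left
off $H$ is $m_{d-1}-e>0$.

The trace is poised by (B), since it contains a simple point. The residual has
maximal rank by Lemma \ref{res}. For $d=4$ this uses
\[
u_3-u_4/n=\tfrac18(n-1)(n+1)(n+2)\ge\delta_3 .
\]
Now apply (H) and openness.

Let $d=3$, and let $Y$ be $Z$ without its simple points on $H$. At most $n$
points of $Y$ lie on $H$. Any $n$ points lie on a hyperplane, so all points of
$Y$ may be regarded as general. Enlarging the flat point to a double point
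gives a scheme of length at most $m_3$. By (A), the conditions of $Y$ are
therefore independent.

The residual of $Y$ is a general union of double and simple points of length
$m_3-\tau$. This is at least $m_2$, and at least $m_2+\delta_3$ if double
points occur. As in Lemma \ref{res}, no quadric vanishes on it. So the cubics
vanishing on $Y$ restrict injectively to $H$, and the simple points on $H$
remove them.
\end{proof}

\subsection{Two bins and low ranks}

For $B=2$, divide the sources into sets $S_1,\dots,S_R$ with all
$|S_r|\le d_r$ if $g(N)\ge0$, and with all $|S_r|\ge d_r$ otherwise. Take
$c_{kr}=1$ for $k\in S_r$ and $c_{kr}=0$ for the other $k$. Then $M$ is a
direct sum of maps, all onto or all injective by Hermite interpolation in one
variable.

For $R=2$ and $N\le B$, the cumulants of rank two form a general symmetric
$B\times B$ matrix of rank $N$. This gives $\binom{B-N+1}{2}$ constraints. The
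cumulants of rank one form an arbitrary vector in its column space, which
gives $B-N$ more. For $N\ge B$ none remain.

For $R=3$ and $N\ge n+1$ we have $I_1=0$. Regard $G_2$ and $G_3$ as forms and
put $G=G_3(p)+zG_2(p)$, with a new variable $z$. This is an arbitrary cubic on
$\mathbb P^{n+1}$ singular at $(0:1)$. The pair $(G_2,G_3)$ lies in $\ker M$
exactly when $G$ is also singular at the $N$ points $(p_k:c_{k2}/c_{k3})$.
There are $m_3+m_2+n+2$ cubic monomials, so (A) in dimension $n+1$ gives
\[
C=\max\{m_2+m_3-(n+2)N,\,0\}=\max\{g(N),0\}.
\]
The only exception is $n+1=4$, $N+1=7$, where $C=1$. Finally $g(n+1)\ge0$,
because $m_3\ge(n+1)^2$. So $M$ is onto for $N=n+1$, and hence for smaller
$N$.

\subsection{Sharing the sources among the ranks}

Now let $n\ge2$, $R\ge4$ and $N\ge m_2$, so that $I_1=I_2=0$. (The Appendix
shows that $N_0\ge m_2$.) We identify sources with their profiles and write
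$E(S)=\bigoplus_{k\in S}E_k$.

An \emph{allotment} is a division of the sources into sets $S_3,\dots,S_R$ of
sizes $b_r<N$, together with integers $0\le v_r<n$ for $3\le r<R$. Put
\[
v=\sum_{r<R}v_r,\qquad t_r=nb_r-v_r\quad(r<R),\qquad t_R=nb_R+v .
\]
Thus $t_r$ is the share of rank $r$ in the $nN$ gradient conditions. A rank
with $v_r>0$ is called \emph{split}, and for it we require $t_r=d_r$. The
allotment is \emph{lower} if $t_r\le d_r$ for all $r$, and \emph{upper} if
$t_r\ge d_r$ for all $r$.

By (A), the gradient map $I_r\to E(S_r)$ is onto if $nb_r\le d_r$ and
injective if $nb_r\ge d_r$. Choosing the $c_{kr}$ as for two bins, we get:

\begin{lemma}\label{direct}
If there is a lower (upper) allotment with no split rank, then $M$ is onto
(injective).
\end{lemma}

Such allotments need not exist, because the $d_r$ need not be multiples of
$n$. For a general allotment let $j$ be the number of split ranks, and define
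integers $a,\varepsilon,y,h,\tau_r$ by
\begin{gather}
u_R-v=na+\varepsilon,\quad 0\le\varepsilon<n,\qquad y=b_R-a,\qquad
h=a+\varepsilon+j,\label{defs}\\
\tau_r=h+(n-1)+\sum_{\text{split }r'<r}(v_{r'}-1)+
\begin{cases}(n-1)\varepsilon,&r=R-1,\\0,&r<R-1.\end{cases}\label{tau}
\end{gather}

\begin{proposition}
Suppose that a lower (upper) allotment satisfies

{\rm(a)} $a\ge1$, $\ y\ge v-j+n$ and $b_{R-1}\ge\varepsilon+2$;

{\rm(b)} $\tau_r\le u_r$ for every split $r$ and for $r=R-1$;

{\rm(c)} if $R=4$, then $n\ge6$ and $\tau_3+\delta_3\le u_3$; if $R\ge5$, then
$b_3\le1$.

\noindent Then $M$ is onto (injective).
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to the highest rank.} For each split $r$ choose a
point $q_r\in S_r$. Let $K_r\subset I_r$ consist of the polynomials whose
gradients vanish on $S_r\setminus\{q_r\}$. For general profiles, (A) shows
that $I_r\to E(S_r\setminus\{q_r\})$ is onto, that $\dim K_r=n-v_r$, and that
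the gradient at $q_r$ is injective on $K_r$. Let $L_r$ be the space of these
gradients. Let $V_r$ be the space of directions it annihilates, of dimension
$v_r$.

Take $c_{kR}=1$ for all $k$. For $r<R$ take $c_{kr}=0$ outside $S_r$ and
$c_{kr}=1$ on $S_r$, except that $c_{kr}=\lambda\ne0$ at $q_r$ if $r$ is
split. For split $r$, the map $M$ embeds $I_r$ as a subspace
$U_r(\lambda)\subset E(S_r)$. Rescaling a basis of $K_r$ by $1/\lambda$ shows
that
\[
U_r(\lambda)\to E(S_r\setminus\{q_r\})\oplus L_r\qquad(\lambda\to0).
\]
For unsplit $r<R$ put $U_r(\lambda)=E(S_r)$. The ranks below $R$ then map onto
$U(\lambda)=\bigoplus_{r<R}U_r(\lambda)$ if the allotment is lower, and
injectively into it if the allotment is upper.

It thus suffices that $I_R\to E/U(\lambda)$ have maximal rank, and by openness
it suffices to check this in the limit $\lambda\to0$. There it says that the
following scheme $Z_R$, of length $N+t_R$, has maximal rank in degree $R$. It
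has double points on $S_R$, the pairs $(q_r,V_r)$, and simple points at all
other profiles.

We cannot apply (B) to $Z_R$, because the spaces $V_r$ are determined by the
profiles. The rest of the proof deals with this dependence.

\emph{Step 2: a special position.} Put $h$ of the points on $H$: the $j$
points $q_r$, $a$ points of $S_R$, and $\varepsilon$ further points of
$S_{R-1}$. All other points are unrestricted, and we call the $y$ remaining
points of $S_R$ \emph{free}. Let $X_0$ be the irreducible family of these
configurations. In Step 3 we prove the following claim.

\emph{For a general member of $X_0$ and every split $r$, we have
$\dim K_r=n-v_r$, and the gradient along $H$ at $q_r$ is injective on $K_r$.
Moreover, the $h$ points of $H$ and the spaces $V_r\cap H$ are jointly
general.}

Granting this, each $V_r$ is defined and continuous near such a configuration,
$V_r\not\subset H$, and $\dim(V_r\cap H)=v_r-1$. The trace of $Z_R$ is a
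general scheme in $H$ of length $na+v+\varepsilon=u_R$. It is poised by (B),
since by (c) either $R\ge5$ or $\dim H\ge5$.

The residual of $Z_R$ does not involve the $V_r$ at all. It consists of $a+j$
general simple points of $H$, and of general double and simple points off $H$.
At least one of the latter is simple, because $b_{R-1}\ge\varepsilon+2$. By
(b) and (c),
\[
a+j+\delta_{R-1}\le\tau_{R-1}+\delta_{R-1}\le u_{R-1},
\]
so Lemma \ref{res} applies. By (H), $Z_R$ has maximal rank for a general
member of $X_0$, and hence for general profiles.

\emph{Step 3: proof of the claim.} Let $r_1<\dots<r_j$ be the split ranks. By
(a) we can choose disjoint groups $T_1,\dots,T_j$ of free points with
$|T_l|=v_{r_l}-1$, leaving at least $n$ free points unused.

Regard a member of $X_0$ as $N$ simple points. Define an irreducible family
$X_i$ of schemes of length $N$ as follows. For every $l\le i$, delete $T_l$
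and replace $q_{r_l}$ by a pair $(q_{r_l},W_l)$, where $W_l\subset H$ is any
space of dimension $v_{r_l}-1$. Every member of $X_i$ is a limit of members of
$X_{i-1}$. To see this, place the points of $T_i$ at $q_{r_i}+\lambda w$, with
$w$ running through a basis of $W_i$, replace the values there by difference
quotients, and let $\lambda\to0$.

Let $\xi\in X_i$ and $r=r_l$ with $l\ge i$. Let $K_r(\xi)$ be the space of
polynomials of degree at most $r$ which vanish on $\xi$ and have zero gradient
on $S_r\setminus\{q_r\}$. Call $\xi$ \emph{$r$-good} if $K_r(\xi)$ has the
least possible dimension $n-v_r$, and the gradient along $H$ at $q_r$ is
injective on it. This is an open condition, also along the limits just
described. Where it holds, the directions in $H$ annihilated by these
gradients form a space $W^{(r)}(\xi)$ of dimension $v_r-1$, which depends
continuously on $\xi$. On $X_0$ this space is $V_r\cap H$.

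Take a general $\xi\in X_l$ and $r=r_l$. Make $q_r$ a flat point and make the
other points of $S_r$ double. The resulting scheme has length
\[
N+n(b_r-1)+(n-1)-(v_r-1)=N+t_r=m_r ,
\]
and its trace has length $\tau_r$. It contains the $a\ge1$ points of $S_R$ on
$H$, and at least $n$ unused free points off $H$, as simple points. If $r=3$,
there is no earlier split rank, and the remaining hypotheses of Lemma
\ref{poised} follow from (c) and $\varepsilon<n$. By that lemma the scheme is
poised. Hence $\xi$ is $r$-good and $W^{(r)}(\xi)=W_l$. By openness, a general
member of $X_i$ is $r_l$-good for every $l\ge i$.

Let $\varphi_i$ be the rational map on $X_i$ which records the $h$ points of
$H$ and the spaces
\[
W_1,\dots,W_i,\ W^{(r_{i+1})}(\xi),\dots,W^{(r_j)}(\xi).
\]
Its target is the product of $H^h$ and $j$ Grassmannians, and $\varphi_j$ is
onto. A general $\xi\in X_i$ is a limit of members $\xi_\lambda$ of $X_{i-1}$.
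It is $r_l$-good for $l\ge i$ and satisfies $W^{(r_i)}(\xi)=W_i$. Therefore
$\varphi_{i-1}(\xi_\lambda)\to\varphi_i(\xi)$. So if $\varphi_i$ has dense
image, $\varphi_{i-1}$ has too. By descending induction $\varphi_0$ has dense
image, which is the claim.
\end{proof}

The Appendix gives, for every $n\ge2$ and $R\ge4$, a lower allotment at $N_0$
and, when $g(N_0)>0$, an upper allotment at $N_0+1$, each satisfying Lemma
\ref{direct} or the Proposition. This completes the proof of Theorem
\ref{main}.

\subsection{Reconstruction of the sources}

By the theorem, $M$ is onto exactly when $N\le N_0$ and
$(N,B,R)\ne(6,4,3)$. This proves the Corollary, apart from uniqueness.

For uniqueness we use a theorem of Massarenti and Mella \cite{MM}. Let
$X\subset\mathbb P^D$ be irreducible and nondegenerate, with nondegenerate
Gauss map. Suppose that $(N+1)(\dim X+1)\le D+1$ and that the $(N+1)$-th
secant variety has the expected dimension $(N+1)(\dim X+1)-1$. Then a general
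sum of $N$ points of the cone over $X$ has only one such decomposition.

Let $N<N_0$ and keep only the ranks with $m_r>N+1$. Let $X$ be the projective
variety of the cumulants of these ranks produced by one source. It is a smooth
nonlinear scroll, so its Gauss map is nondegenerate \cite{Zak}. For $N+1$
sources the discarded ranks have $I_r=0$. Surjectivity of $M$ then says that
all parameters of the retained ranks act independently, which gives both
remaining hypotheses. This covers every case but $(N,B,R)=(5,4,3)$. There the
cumulants of rank three alone fix the profiles, by Sylvester's theorem that a
general cubic in four variables is a sum of five cubes in a unique way.

\section{Fluctuating number of sources}

When the numbers of sources of $N$ types have an unknown joint distribution,
the answer is elementary. The generating function is
$\Psi(p_1\cdot z,\dots,p_N\cdot z)$, where $\Psi$ generates the joint
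distribution of the total multiplicities from the $N$ types. This distribution
is arbitrary, as one sees by letting each source emit one particle. Its
$\binom{N+R}{R}-1$ factorial moments of ranks $1,\dots,R$ therefore fill an
open set.

Let $N\le B$ and let $V$ be the span of the profiles. The measured moments of
rank $r$ form a general element of $\mathrm{Sym}^rV$, independently for each
$r$. They depend on the profiles only through $V$, which has $N(B-N)$
parameters. For $R\ge2$, $V$ is recovered as the column space of the matrix of
moments of rank two. We obtain:

\begin{theorem}
For $N$ types of fluctuating sources and $R\ge2$,
\[
C=\binom{B+R}{R}-\binom{N+R}{R}-N(B-N)\qquad(N\le B),
\]
and $C=0$ for $N\ge B$.
\end{theorem}

For $N\le B$ this exceeds the count of \cite{BZ} by $N(N-1)$. A test exists
exactly when $B\ge N+1$, whatever the rank. For $N=2$ and $N=3$ at $R=2$, the
bin numbers $4$ and $6$ of \cite{BZ} are thus replaced by $3$ and $4$. The
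simplest test is the vanishing of the minors of order $N+1$ of the matrix of
moments of rank two.

\section{Summary}

The lower bound of \cite{BZ} on the number of constraints has been replaced by
the exact value, for any number of sources, bins and ranks. For fixed sources
and $R\ge3$ it is given by (\ref{Cs}), the only exception being six sources in
four bins at rank three. The same calculation gives the generic rank of sums
of univariate polynomials in linear forms, and the number of sources whose
profiles can be reconstructed. For fluctuating sources, $N+1$ bins are
necessary and sufficient for a test.

These results count equalities for exact data and unrestricted profiles. They
do not list the equations in general. Inequalities due to positivity,
statistical errors, and models with symmetry relations among the profiles are
not covered.

\section{Appendix}

Here we construct the allotments for $n\ge2$ and $R\ge4$. Let $s$ be the
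smallest rank with $m_s>N_0$, and put $\kappa=R-s$. Direct substitution gives
$g(m_{R-1})<0$, and shows that $g(m_{R-2})\ge0$ is equivalent to
$n\ge R^2-4R+1$. Hence $\kappa\ge1$, and
\begin{equation}\label{k1}
\kappa=1\iff n\ge R^2-4R+1 .
\end{equation}
For $R=4$ this always holds. Since $g$ does not decrease with $R$, we have
$N_0\ge m_2$ and $s\ge3$ for all $R\ge4$.

The inequality $g(m_s)<0$ reads
\begin{equation}\label{gs}
\sum_{r=s+1}^R(m_r/m_s-1)<n .
\end{equation}
Since $m_r-m_s\ge(r-s)u_{s+1}$ and $u_{s+1}=nm_s/(s+1)$, it implies
\begin{equation}\label{kappa}
\kappa(\kappa+1)/2\le s .
\end{equation}
The ratio $m_r/m_s=\prod_{i=s+1}^r(1+n/i)$ is a convex function of $n\ge0$,
equal to $1$ at $n=0$ and to $u_r/u_s$ at $n-1$. So (\ref{gs}) also gives
$\sum_{r>s}(u_r/u_s-1)<n-1$. The differences $u_{r+1}-u_r$ do not decrease,
and therefore
\begin{equation}\label{conv}
nu_s-u_R>\sum_{r=s+1}^{R-1}(u_r-u_s)\ge\binom\kappa2w,\qquad
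w=u_{s+1}-u_s=\binom{n+s-1}{n-2}.
\end{equation}

\subsection{The standard allotment}

For $N=N_0$ or $N_0+1$ and $r<R$, take $b_r=\lceil d_r/n\rceil$ and
$v_r=nb_r-d_r$. Give the remaining sources to rank $R$. Then $t_R=d_R-g(N)$,
so the allotment is lower at $N_0$ and upper at $N_0+1$. From (\ref{defs}),
\[
ny=d_{R-1}-g(N)+\varepsilon .
\]
Moreover $g(N)\le n+\kappa$, because $g(N_0)-g(N_0+1)=n+\kappa+1$.

We claim that (a), (b) and the inequality for $\tau_3$ in (c) follow from
\begin{align}
d_{R-1}&>\kappa(n-1)^2+n^2,\tag{I}\\
u_{R-1}-u_R/n&\ge(\kappa-1)(n-1)+n^2+\delta_{R-1},\tag{II}\\
nu_s-u_R&\ge(n-1)(2n-1+\kappa)\qquad\text{(needed only if }\kappa\ge2).\tag{III}
\end{align}
Indeed, (I) gives $y>\kappa(n-2)+n-1$, hence $y\ge v-j+n$. It also gives
$b_{R-1}\ge n+1\ge\varepsilon+2$. Next, (II) gives $u_R\ge v+n$, hence
$a\ge1$. By (\ref{tau}),
\[
\tau_{R-1}\le a+(\kappa-1)(n-1)+n(1+\varepsilon)
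\le u_R/n+(\kappa-1)(n-1)+n^2 ,
\]
so (II) also gives $\tau_{R-1}+\delta_{R-1}\le u_{R-1}$. Finally
\begin{equation}\label{h}
nh\le u_R+(n-1)(\varepsilon+j)\le u_R+(n-1)(n-1+\kappa),
\end{equation}
so (III) gives $h+n-1\le u_s$. Then $\tau_r\le u_s+(r-s)(n-2)\le u_r$ for
$s\le r\le R-2$.

In the cases below with $R\ge5$ we have $s\ge4$, so $b_3=0$ and (c) holds. We
shall use the identity
\[
u_{R-1}-u_R/n=u_{R-1}\frac{(n-1)(R-1)}{nR}.
\]

\emph{The case $\kappa=1$.} Here $N_0$ is the integer part of
$N_*=(m_{R-1}+m_R)/(n+2)$, and
\[
d_{R-1}\ge\theta-1,\qquad \theta=m_{R-1}-N_*=\frac{(R-1)u_R}{n+2}.
\]
So (I) follows from $\theta\ge2n^2$.

If $R\ge5$, then $n\ge6$ by (\ref{k1}). We have
$\theta\ge n(n+1)(n+3)(n+4)/30\ge2n^2$, and the left side of (II) is at least
$(n^2-1)(n+2)(n+3)/30\ge n^2$.

If $R=4$, then $\theta=n(n+1)(n+3)/8$ and the left side of (II) is
$(n^2-1)(n+2)/8$. Both conditions hold for $n\ge12$.

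\emph{The case $\kappa\ge2$, $n\ge3$, $R\ge6$.} By (\ref{kappa}), $s\ge4$ and
$R\ge3\kappa$. Also $d_{R-1}\ge u_{R-1}$, because $N\le m_{R-2}$. For $n=3$,
(I) and (II) thus follow from
\[
R(R+1)/2>4\kappa+9,\qquad (R^2-1)/3\ge2\kappa+7,
\]
which hold for $R\ge3\kappa\ge6$. Now increase $n$ by one at fixed $R$ and
$\kappa$. The quantities $u_{R-1}$ and $u_{R-1}-u_R/n$ grow by a factor of at
least $(n+5)/n$. The right sides of (I) and (II) grow by at most
$n^2/(n-1)^2$, which is smaller for $n\ge3$. So (I) and (II) hold for all
$n\ge3$.

By (\ref{conv}), (III) holds whenever $w\ge(n-1)(2n+1)$. This covers $n\ge5$,
where $w\ge\binom{n+3}{5}$, and $n=4$ with $s\ge5$, where $w\ge28$. The
remaining possibilities are the following.
\begin{itemize}
\item $n=4$, $s=4$. Then $\kappa=2$ and $4u_4-u_6=56\ge27$.
\item $n=3$, $\kappa=2$. Then $3u_s-u_{s+2}=s^2+s-3\ge14$.
\item $n=3$, $\kappa\ge3$. Then $s\ge6$ and $w\ge8$, so
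$\binom\kappa2w\ge2(5+\kappa)$.
\end{itemize}

\emph{The case $\kappa\ge2$, $n=2$, $s\ge2\kappa+1$.} We check (a) and (b)
directly, with $u_r=r+1$. Condition (I) holds because
$d_{R-1}\ge R>\kappa+4$, and $a\ge1$ because $u_R-v\ge s+1$. By (\ref{h}),
$2h\le s+2\kappa+2\le2s+1$, so $h\le s$. Hence $\tau_r\le s+1\le u_r$ for
$s\le r<R-1$, and $\tau_{R-1}\le s+2\le u_{R-1}$. By (\ref{kappa}), the
inequality $s\ge2\kappa+1$ can fail only for $(\kappa,s)=(2,3)$, $(2,4)$ or
$(3,6)$, that is for $R=5,6,9$.

\subsection{The remaining cases}

We are left with $R=4$, $n\le11$; with $n=2$, $R=5,6,9$; and with $R=5$,
$n=3,4,5$.

For $R=4$ and odd $n$, both $N_*=(n+1)(n+3)(n+8)/24$ and
$d_3/n=(n+1)(n+3)/8$ are integers. Then $g(N_0)=0$, and Lemma \ref{direct}
applies with $b_r=d_r/n$.

Tables 2 and 3 give allotments in all other cases, for $N=N_0$ and, when
$g(N_0)>0$, for $N=N_0+1$. Ranks below $s$ have $b_r=d_r=0$. Every entry can
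be checked by hand from the definitions.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|l|l|c|}\hline
$n$&$R$&$N$&$d_s,\dots,d_R$&$b_s,\dots,b_R$&type\\\hline
2&4&6&4, 9&2, 4&lower\\
2&4&7&3, 8&2, 5&upper\\
2&5&9&1, 6, 12&0, 3, 6&lower\\
2&5&10&0, 5, 11&0, 4, 6&upper\\
2&6&12&3, 9, 16&1, 4, 7&lower\\
2&6&13&2, 8, 15&1, 4, 8&upper\\
2&9&27&1, 9, 18, 28&0, 4, 9, 14&lower\\
2&9&28&0, 8, 17, 27&0, 4, 9, 15&upper\\
4&4&17&18, 53&4, 13&lower\\
4&4&18&17, 52&5, 13&upper\\
6&4&36&48, 174&8, 28&lower\\
6&4&37&47, 173&8, 29&upper\\
10&4&108&178, 893&18, 90&upper\\\hline
\end{tabular}
\caption{Allotments with no split rank, to which Lemma \ref{direct} applies.}
\end{table}

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|c|l|l|l|l|l|l|c|}\hline
$n,R,N$&$d_3..d_R$&$b_3..b_R$&$v_3..v_{R-1}$&$a,\varepsilon,y$&
$\tau_3..\tau_{R-1}$&$u_3..u_R$&type\\\hline
8,4,66&99,429&13,53&5&40,5,13&88&120,330&both\\
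10,4,107&179,894&18,89&1&71,4,18&121&220,715&lower\\
3,5,18&2,17,38&0,6,12&0,1&6,2,6&--,15&10,15,21&lower\\
3,5,19&1,16,37&1,6,12&0,2&6,1,6&--,12&10,15,21&upper\\
4,5,33&2,37,93&1,10,22&2,3&12,3,10&20,30&20,35,56&both\\
5,5,54&2,72,198&1,15,38&3,3&24,0,14&30,32&35,70,126&lower\\
5,5,55&1,71,197&1,15,39&4,4&23,3,16&32,47&35,70,126&upper\\\hline
\end{tabular}
\caption{Allotments satisfying (a), (b) and (c). A dash marks an unsplit rank,
on which (b) puts no condition.}
\end{table}

\clearpage
\end{document}
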